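\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fS}{\mathfrak{S}}

\title{Round-by-round monotonicity of the cops and robber game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adler and Fluck proved that the cops and robber game with $k$ cops and $q$
placements is monotone. We show that the game is monotone under every
restriction that only counts cops. More precisely, each winning strategy can be
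replaced by a monotone one that, in every single round, keeps no more cops on
the graph and places no more new ones. This remains true if the cop player may
also erect permanent barricades, whose number is bounded round by round. As a
consequence, every graph class defined componentwise by such bounds on tree
decompositions is homomorphism distinguishing closed. The theorem does not
extend to restrictions that tell the cops apart: we give a four-round game with
three named cops that is not monotone.

The proof rests on a dichotomy. Either a territory can be cleared monotonically
with $j$ spare barricades, or the cops can fall back to a position that is
smaller by more than $j$ vertices.
\end{abstract}

\section{Introduction}

In a search game, a team of cops tries to corner a fast robber on a graph. The
game is \emph{monotone} if, whenever the cops can win, they can also win without
letting the robber back into cleared territory. Monotone strategies are
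essentially decompositions of the graph, so this property is what ties a game to
a width parameter.

A monotonicity theorem always refers to a choice of resources. For the number of
cops it is due to Seymour and Thomas~\cite{ST93} if the robber is visible, and
to LaPaugh~\cite{LaPaugh93} and Bienstock and Seymour~\cite{BS91} if he is
invisible. Mazoit and Nisse~\cite{MN08} bound the number of cops together with
the number of times they may ask for the robber's whereabouts. Adler and
Fluck~\cite{AF24} (see also~\cite{AFSS25}) bound the number of cops together
with the total number of placements, which settled a question
from~\cite{FSS24}. Schindling~\cite{Schindling25} extended their theorem to the
game of~\cite{RSS25}, in which some of the cops can be placed only once. To our
knowledge this is the most general result in that line.

Each of these theorems concerns two or three aggregate quantities of a play. In
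this paper we ask which restrictions on the cop player give a monotone game at
all. We find that every restriction on the numbers of cops does, and that
restrictions on their identities need not.

\subparagraph{Homomorphism counts.}
Two graphs are \emph{homomorphism indistinguishable} over a class $\cC$ if each
graph in $\cC$ has equally many homomorphisms to both. The class is
\emph{homomorphism distinguishing closed} if adding any further graph to it
changes this equivalence relation. Roberson~\cite{Roberson22} conjectured that
all classes closed under minors and disjoint unions have this property. It holds
for bounded treewidth~\cite{Neuen23}, treedepth~\cite{FSS24} and
pathwidth~\cite{Seppelt24,Schindling25}, for bounded depth
treewidth~\cite{AF24} and its variant with non-reusable
cops~\cite{Schindling25}, and for several further classes~\cite{NS26}.
Kristj\'ansson~\cite{Kr26} has refuted the general conjecture (see the account
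in~\cite{Certik26}). It is therefore natural to look for large families of
classes for which it is true.

\subparagraph{Our contribution.}
In our game the cop player may move any number of cops in a round, and he may
erect \emph{barricades}, which act as cops that are never lifted. The
\emph{cost} of a round is the triple $(a,p,f)$, where $a$ cops stay where they
are, $p$ cops are placed, and $f$ is the number of barricades then standing. A
\emph{rule} is an arbitrary set of permitted cost sequences, subject only to the
convention that the cop player may always use less than is permitted. We prove
the following (cf.~Theorem~\ref{thm:equivalence}).

\medskip\noindent
\emph{Under every rule and on every graph, if the cop player has a winning
strategy, then he has a monotone winning strategy.}

\medskip\noindent
Equivalently, each winning strategy can be replaced by a monotone one such that
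every play of the new strategy costs, in each round and in each coordinate, at
most as much as some play of the old one. The theorem of Adler and Fluck is the
case of the rule
\[
 a_i+p_i\le k,\qquad f_i=0,\qquad \textstyle\sum_i p_i\le q,
\]
and Schindling's is the case
\[
 a_i+p_i\le k_1,\qquad f_i\le k_2,\qquad \textstyle\sum_i p_i+\max_i f_i\le q.
\]
Further rules may bound the number of rounds or the number of cops that stay put
during a move. They may also let all bounds vary with time, or make them depend
in any way on what was spent before. Only the numbers enter, so we also obtain
the following (cf.~Theorem~\ref{thm:closed} and Corollary~\ref{cor:closed}).

\medskip\noindent
\emph{For every rule, the class of graphs on which the cop player wins is
homomorphism distinguishing closed. So is every class defined componentwise by
simultaneous bounds on the width, adhesion, depth, height and branching of a
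tree decomposition.}

\medskip\noindent
The strongest statement one could hope for would allow rules that say
\emph{which} cops may move. That statement is false
(cf.~Theorem~\ref{thm:named}).

\medskip\noindent
\emph{There is a four-round rule that refers to three cops by name, and a graph
on which the cop player wins under this rule but cannot win monotonically.}

\subparagraph{Proof techniques.}
The proof in~\cite{AF24} repairs a decomposition of the edge set from the root
downwards, using submodular partition functions as in~\cite{AMNT09,MN08}. At
each node it controls the size of the bag and the cumulative number of
placements. We argue from the leaves upwards, and only about territories of the
robber and strategies for clearing them. Our statement for the induction
(Proposition~\ref{prop:good}) says that a territory either can be cleared
monotonically with $j$ spare barricades, or has a \emph{retreat} that saves more
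than $j$ cops. The parameter $j$ deals with barricades that the given strategy
erects far from the robber. Such a barricade is used either as a spare one or as
part of a retreat, but never as both. At the root there is nothing to save, and
the theorem follows.

The one tool we need is Menger's theorem, used to transport a decomposition
along disjoint paths. This idea goes back to Thomas~\cite{Thomas90} and to
Bellenbaum and Diestel~\cite{BD02}. For homomorphism counts we use Roberson's
oddomorphisms~\cite{Roberson22}. Neuen and Seppelt~\cite{NS26} have already
treated treewidth and pathwidth directly in terms of these maps.

\subparagraph{Further related research.}
A monotone game for treedepth is studied in~\cite{GHT12}, and a general framework
for monotonicity is developed in~\cite{Adler09}. Non-monotone games are known on
hypergraphs~\cite{Adler04}. Our counterexample uses the ordinary robber on an
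ordinary graph, and only the rule is changed.

\subparagraph{Structure of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:trees} introduces
search trees, and Section~\ref{sec:game} relates them to the game. The main
proof is in Section~\ref{sec:exact}. Section~\ref{sec:named} contains the
counterexample, and Section~\ref{sec:hom} the application to homomorphism counts.

\section{Preliminaries}\label{sec:prelim}

\subparagraph{Graphs.}
Graphs are finite and simple, and $0\in\NN$. We identify a component with its
vertex set. For $R\subseteq V(G)$, we let $N(R)=N_G(R)$ be the set of vertices
outside $R$ that have a neighbour in $R$, and $N[R]=R\cup N(R)$. We write $R+v$
and $R-v$ for $R\cup\{v\}$ and $R\setminus\{v\}$.

\subparagraph{Tree decompositions.}
A \emph{tree decomposition} $(T,r,\beta)$ of $G$ consists of a finite tree $T$
with root $r$ and \emph{bags} $\beta(t)\subseteq V(G)$, such that each edge lies
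in a bag and the bags containing any given vertex form a non-empty subtree. Its
\emph{width} is the largest size of a bag minus one. Its \emph{adhesion} is the
largest size of the intersection of two adjacent bags. Over all paths from the
root to a leaf, the \emph{height} is the largest number of nodes, the
\emph{branching} is the largest number of nodes with at least two children, and
the \emph{depth} is the largest size of the union of the bags.

\section{Search trees, exactness and linkages}\label{sec:trees}

A search tree records a strategy. At a node $t$ the robber is somewhere in the
territory $R_t$, barricades stand on $F_t$, and cops are about to land on $P_t$.

\begin{definition}\label{def:tree}
Let $R\subseteq V(G)$ and let $(T,r)$ be a finite rooted tree. A \emph{search
tree} for $R$ is a family $(R_t,P_t,F_t)_{t\in V(T)}$ of subsets of $V(G)$ with
$R_r=R$ such that, for every node $t$,
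\begin{description}
\item[(S1)] $F_t\subseteq F_c$ for every child $c$ of $t$,
\item[(S2)] $P_t\subseteq R_t\setminus F_t$, and
\item[(S3)] each component of $G[R_t\setminus(F_t\cup P_t)]$ is contained in
$R_c$ for some child $c$ of $t$.
\end{description}
It is \emph{exact} if, for every $t$, the sets $R_c$ of the children are pairwise
disjoint and their union is $R_t\setminus(F_t\cup P_t)$. The \emph{guard} at $t$
is
\[
 \partial_t=N(R_t\setminus F_t)\setminus F_t .
\]
\end{definition}

Territories may be empty or disconnected. Note that
$\partial_t\subseteq N(R_t)$, with equality if $F_t=\emptyset$. In an exact
search tree, $R_c$ is a union of components of $G[R_t\setminus(F_t\cup P_t)]$,
and therefore
\begin{equation}\label{eq:boundary}
 N(R_c)\subseteq \partial_t\cup F_t\cup P_t
 \qquad\text{for every child $c$ of $t$.}
\end{equation}

\begin{definition}
A \emph{schedule} $\cS$ is a finite rooted tree $(T,r)$ with a triple
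$(a_t,p_t,f_t)\in\NN^3$ at each node. A search tree on $(T,r)$ \emph{obeys}
$\cS$ if
\[
 |\partial_t|\le a_t,\qquad |P_t|\le p_t,\qquad |F_t|\le f_t
 \qquad\text{for all $t$.}
\]
A set is \emph{$\cS$-searchable} in $G$ if it has a search tree obeying $\cS$,
and \emph{$\cS$-clearable} in $G$ if it has an exact one. We write $\cS+j$ for
the schedule in which each $f_t$ is replaced by $f_t+j$, and $\cS_c$ for the
restriction of $\cS$ to the subtree rooted at $c$.
\end{definition}

Without barricades, exact search trees are tree decompositions.

\begin{lemma}\label{lem:td}
Let $\cS$ be a schedule with $f_t=0$ for all $t$. Then $V(G)$ is
$\cS$-clearable if and only if $G$ has a tree decomposition $(T,r,\beta)$ with
\[
 |\beta(s)\cap\beta(t)|\le a_t\quad\text{and}\quad
 |\beta(t)\setminus\beta(s)|\le p_t
\]
for every node $t$ with parent $s$. For $t=r$ we read $\beta(s)$ as $\emptyset$.
\end{lemma}

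\begin{proof}
Given an exact search tree, put $\beta(t)=N(R_t)\cup P_t$. The sets $P_t$
partition $V(G)$. By~\eqref{eq:boundary} we have
$\beta(s)\cap\beta(t)=N(R_t)$ and $\beta(t)\setminus\beta(s)=P_t$. So the bags
containing a vertex of $P_t$ form a subtree with root $t$. Let $uv$ be an edge
with $u\in P_t$ and $v\in P_{t'}$, where $t\ne t'$. We may assume that $t$ is
not a descendant of $t'$. Then $u\notin R_{t'}$, so $u,v\in\beta(t')$.

Conversely, let $P_t=\beta(t)\setminus\beta(s)$, and let $R_t$ be the union of
the sets $P_u$ over the subtree rooted at $t$. This is an exact search tree with
$N(R_t)\subseteq\beta(s)\cap\beta(t)$.
\end{proof}

A subset of a clearable set may have a larger neighbourhood, so it need not be
clearable. The next lemma says how many barricades make up for this.

\begin{lemma}\label{lem:link}
Let $R\subseteq Q\subseteq V(G)$ and
$\kappa=\min\{|N(M)| : R\subseteq M\subseteq Q\}$. If $Q$ is $\cS$-clearable,
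then $R$ is $(\cS+\delta)$-clearable for $\delta=|N(R)|-\kappa$.
\end{lemma}

\begin{proof}
Suppose that $Z\subseteq V(G)\setminus R$ meets all $N(R)$--$N(Q)$ paths in
$G-R$. The set $M$ of vertices reachable from $R$ in $G-Z$ satisfies
$R\subseteq M\subseteq Q$ and $N(M)\subseteq Z$, so $|Z|\ge\kappa$. By Menger's
theorem, $G-R$ contains $\kappa$ disjoint $N(R)$--$N(Q)$ paths, some of which
may be trivial. Write $L_y$ for the path starting in $y\in N(R)$, and let
$\Delta$ be the set of the $\delta$ vertices of $N(R)$ in which no path starts.
Let $\psi$ be the partial map that fixes each vertex of $R$ and sends all
vertices of $L_y$ to $y$.

Let $(Q_t,P_t,F_t)$ be an exact search tree for $Q$ obeying $\cS$, with guards
$\partial_t$. Put
\[
 R'_t=Q_t\cap R,\qquad P'_t=P_t\cap R,\qquad F'_t=\Delta\cup\psi(F_t).
\]
As $F'_t\cap R=F_t\cap R$, this is an exact search tree for $R$. Clearly
$|P'_t|\le p_t$ and $|F'_t|\le f_t+\delta$. It remains to show that its guards
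satisfy $\partial'_t\subseteq\psi(\partial_t)$.

Let $D=Q_t\setminus F_t$, so that $R'_t\setminus F'_t=D\cap R$, and let
$y\in\partial'_t$. If $y\in R$, then $y\in N(D)$. Otherwise
$y\in N(R)\setminus\Delta$. Then $L_y$ starts in $N[D]$ and ends outside
$Q\supseteq D$, so it contains a vertex of $N(D)$. In both cases $y=\psi(u)$ for
some $u\in N(D)$. Since $y\notin F'_t$, we have $u\notin F_t$, and thus
$u\in\partial_t$.
\end{proof}

\section{The game}\label{sec:game}

\begin{definition}
Let $G$ be a connected graph. A \emph{position} is a triple $(X,F,K)$, where the
set $X$ of \emph{cops} and the set $F$ of \emph{barricades} are disjoint subsets
of $V(G)$, and $K$ is a component of $G-(X\cup F)$, occupied by the robber. The
game starts in $(\emptyset,\emptyset,V(G))$. A \emph{round} is played as follows.
\begin{itemize}
\item The cop player announces disjoint sets $X',F'$ with $F\subseteq F'$.
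\item The new barricades go up, and then the cops on $X\setminus X'$ leave. Let
$D$ be the set of vertices reachable from $K\setminus F'$ in
$G-((X\cap X')\cup F')$.
\item The cops on $X'\setminus X$ land. If $D\subseteq X'$, the robber is
\emph{caught}. Otherwise he picks a component $K'$ of $G[D\setminus X']$, and
the new position is $(X',F',K')$.
\end{itemize}
The round is \emph{monotone} if $D\subseteq K$. Its \emph{cost} is
$(|X\cap X'|,\,|X'\setminus X|,\,|F'|)$.

A \emph{rule} is a set $\cR$ of finite sequences over $\NN^3$ that is closed
under taking prefixes and under decreasing entries. The cop player wins a play
\emph{under $\cR$} if he catches the robber and the sequence of costs lies in
$\cR$. A strategy is \emph{monotone} if all rounds of all its plays are monotone.
\end{definition}

On a disconnected graph the robber first picks a component, and the game is
played there. A barricade may be erected on a vertex that holds a cop, which
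releases that cop. A round can be carried out one piece at a time, by first
erecting the barricades, then lifting cops, and then placing cops. This
preserves monotonicity, so the two rules displayed in the introduction describe
the games of~\cite{AF24} and~\cite{Schindling25}. (In~\cite{AF24} the robber
sits on edges, which is observed there to make no difference.)

A schedule \emph{follows} $\cR$ if the triples along each path starting at its
root form a sequence in $\cR$.

\begin{lemma}\label{lem:game}
Let $G$ be connected and let $\cR$ be a rule.
\begin{enumerate}
\item If the cop player wins under $\cR$, then $V(G)$ is $\cS$-searchable for
some schedule $\cS$ following $\cR$.
\item If $V(G)$ is $\cS$-clearable for a schedule $\cS$ following $\cR$, then
the cop player has a monotone winning strategy under $\cR$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a winning strategy. Let $T$ be the tree of all its partial plays that
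end with an announcement of the cop player. It is finite by K\H{o}nig's lemma.
At a node $t$, with the notation of the definition, put
\[
 R_t=K\cup D,\qquad P_t=D\cap X',\qquad F_t=F',
\]
and let $(a_t,p_t,f_t)$ be the cost of the round. Then $R_t\setminus F_t=D$, so
$\partial_t\subseteq X\cap X'$ and $P_t\subseteq X'\setminus X$. The components
in (S3) are the possible answers of the robber, and each of them is contained in
the territory of the corresponding child.

(2) Take an exact search tree for $V(G)$ obeying $\cS$. The cop player walks
down $T$ from the root. He arrives at a node $t$ when the robber's component $K$
is a component of $G[R_t]$, and he then announces $X_t=\partial_t\cup P_t$ and
$F_t$. Let $X$ be the previous set of cops. By~\eqref{eq:boundary} applied to
the parent of $t$, we have $\partial_t\subseteq X$. (At the root,
$\partial_r=\emptyset$.) Moreover, $P_t\subseteq R_t$ is disjoint from $X$.
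Hence the round costs $(|\partial_t|,|P_t|,|F_t|)$. The robber cannot leave
$R_t\setminus F_t$, so he cannot leave $K$. If he is not caught, he ends in a
component of $G[R_t\setminus(F_t\cup P_t)]$, which is a component of $G[R_c]$
for some child $c$. He is caught at a leaf at the latest.
\end{proof}

\section{Making a search tree exact}\label{sec:exact}

This section proves the following theorem.

\begin{theorem}\label{thm:main}
Let $G$ be a graph and $\cS$ a schedule. If $V(G)$ is $\cS$-searchable, then it
is $\cS$-clearable.
\end{theorem}

The statement fails for proper subsets of $V(G)$, because the cops may profit
from lifting a cop next to the territory and clearing a larger one instead. We
make this alternative part of the induction.

\subparagraph{Retreats.}
An \emph{$\cS$-retreat} for $R\subseteq V(G)$ is a pair $(Y,U)$ of disjoint
subsets of $V(G)$ such that
\[
 N[R]\subseteq Y\cup U,\qquad N(U)\subseteq Y,\qquad
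 \text{and $U$ is $\cS$-clearable.}
\]
Its \emph{order} is $|Y|$. The set $Y$ may meet $R$, and it may contain vertices
without a neighbour in $U$. We call $R$ \emph{$\cS$-good} if, for every
$j\in\NN$, at least one of the following holds:
\begin{description}
\item[(C)] $R$ is $(\cS+j)$-clearable;
\item[(R)] $R$ has an $\cS$-retreat of order less than $|N(R)|-j$.
\end{description}

\begin{lemma}\label{lem:mincut}
Let $R\subseteq Q\subseteq V(G)$.
\begin{enumerate}
\item Let $M$ minimise $|N(M)|$ subject to $R\subseteq M\subseteq Q$. If $M$ is
$\cS$-good, then so is $R$.
\item If $Q$ is $\cS$-clearable, then $R$ is $\cS$-good.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $j$, and put $\delta=|N(R)|-|N(M)|$ and $i=\max\{j-\delta,0\}$. Note
that $N[R]\subseteq N[M]$. If $M$ has an $\cS$-retreat of order less than
$|N(M)|-i$, then this is also a retreat for $R$, and $|N(M)|-i\le|N(R)|-j$. So
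we may assume that $M$ is $(\cS+i)$-clearable. If $\delta\le j$, then
Lemma~\ref{lem:link}, applied to $R\subseteq M$, gives (C). If $\delta>j$, then
$i=0$, and $(N(M),M)$ is an $\cS$-retreat for $R$ of order
$|N(R)|-\delta<|N(R)|-j$.

(2) Choose $M$ as in (1). Lemma~\ref{lem:link}, applied to $M\subseteq Q$, shows
that $M$ is $\cS$-clearable. So $M$ is $\cS$-good, and (1) applies.
\end{proof}

\subparagraph{The proof.}
The next proposition replaces ``clearable'' by ``searchable'' in
Lemma~\ref{lem:mincut}(2).

\begin{proposition}\label{prop:good}
If $Q$ is $\cS$-searchable in $G$, then every $R\subseteq Q$ is $\cS$-good in
$G$.
\end{proposition}

\begin{proof}
We use induction on $|V(G)|+|V(T)|$, where $(T,r)$ is the tree of $\cS$. Let
$(Q_t,P_t,F_t)$ be a search tree for $Q$ obeying $\cS$.

\medskip\noindent\textbf{Case 1: there is a vertex $v\in F_r$.}
Then $v\in F_t$ for all $t$. Let $G'=G-v$ and $\cS'=\cS-1$. Deleting $v$ from
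all sets shows that $Q-v$ is $\cS'$-searchable in $G'$. By induction, $R-v$ is
$\cS'$-good in $G'$. In the other direction, adding a barricade on $v$ at every
node of an exact search tree changes no guard. Hence, for all $i\in\NN$,
\begin{equation}\label{eq:add}
 \text{if $U$ is $(\cS'+i)$-clearable in $G'$, then $U$ and $U+v$ are
 $(\cS+i)$-clearable in $G$.}
\end{equation}
Fix $j\in\NN$.

Suppose first that $v\notin N[R]$. We use that $R$ is good in $G'$ with the
parameter $j+1$. If $R$ is $(\cS'+j+1)$-clearable in $G'$, then the same search
tree shows that $R$ is $(\cS+j)$-clearable in $G$, since none of its territories
is adjacent to $v$. Otherwise $R$ has an $\cS'$-retreat $(Y,U)$ in $G'$ of order
less than $|N_G(R)|-j-1$. By~\eqref{eq:add}, the pair $(Y+v,U)$ is an
$\cS$-retreat in $G$, and its order is less than $|N_G(R)|-j$.

Now suppose that $v\in N[R]$. We use the parameter $j$. If $R-v$ is
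$(\cS'+j)$-clearable in $G'$, then (C) follows from~\eqref{eq:add}. Otherwise
$R-v$ has an $\cS'$-retreat $(Y,U)$ in $G'$ of order less than
$|N_{G'}(R-v)|-j$. Put
\[
 E=N_G(R)\setminus N_{G'}(R-v),\qquad Y^*=Y\cup(E\setminus U),\qquad
 U^*=U\cup(R\cap\{v\}).
\]
As $N_{G'}(R-v)\subseteq N_G(R)$, we have $|Y^*|<|N_G(R)|-j$. The sets $Y^*$ and
$U^*$ are disjoint, and their union contains $N_G[R]$ and in particular $v$. All
neighbours of $U$ lie in $Y+v$. If $v\in U^*$, then all neighbours of $v$ lie in
$N_G[R]$. Thus $N_G(U^*)\subseteq Y^*$. Finally, $U^*$ is $\cS$-clearable
by~\eqref{eq:add}, so (R) holds.

\medskip\noindent\textbf{Case 2: $F_r=\emptyset$.}
Then $|N(Q)|\le a_r$. By Lemma~\ref{lem:mincut}(1) we may replace $R$ by a set
between $R$ and $Q$ with smallest neighbourhood. So we assume that
\begin{equation}\label{eq:small}
 |N(R)|\le a_r .
\end{equation}
Fix $j\in\NN$, and let $c$ range over the children of $r$. A \emph{layout}
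consists of pairwise disjoint sets $B$ and $K_c$, one for each child, such that
\begin{itemize}
\item $N[R]\subseteq B\cup\bigcup_c K_c$,
\item $N(K_c)\subseteq B$ for each $c$, and
\item each $K_c$ is a subset of some $\cS_c$-searchable set.
\end{itemize}
Its \emph{size} is $|B|$. By induction, $K_c$ is $\cS_c$-good in every layout.

\begin{claim}\label{cl:layout}
Given a layout and an $\cS_c$-retreat $(Y,U)$ for one of its sets $K_c$, there
is a layout of size at most $|B|-|N(K_c)|+|Y|$.
\end{claim}

\begin{proof}[Proof of the claim]
Put $B'=(B\setminus U)\cup Y$, $K'_c=U$, and $K'_d=K_d\setminus(U\cup Y)$ for
$d\ne c$. These sets are pairwise disjoint, and their union contains that of the
old layout. The set $K'_c$ is $\cS_c$-searchable, and
$N(K'_c)\subseteq Y\subseteq B'$. For $d\ne c$, a vertex of $N(K'_d)$ lies in
$B\cup U\cup Y$. It does not lie in $U$, because $K'_d$ avoids $N[U]$. So it
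lies in $B'$. The bound on $|B'|$ follows from
$N(K_c)\subseteq B\cap(U\cup Y)$.
\end{proof}

We obtain a first layout as follows. Put $B^0=N(R)\cup(P_r\cap R)$. By (S3),
each component of $G[R\setminus P_r]$ is contained in some $Q_c$. Choose one
such $c$ for each component, and let $K^0_c$ be the union of the components
assigned to $c$. This layout has size at most $|N(R)|+p_r$.

Suppose that each $K^0_c$ is $(\cS_c+j)$-clearable. Attach the corresponding
exact search trees to a root with the triple $(R,P_r\cap R,\emptyset)$.
By~\eqref{eq:small} this gives (C). This includes the case that $r$ has no
children.

Otherwise some $K^0_c$ has a retreat of order less than $|N(K^0_c)|-j$. Let
$B,(K_c)$ be a layout of minimum size. Claim~\ref{cl:layout} yields
\begin{equation}\label{eq:saving}
 |B|-p_r<|N(R)|-j .
\end{equation}
By minimality and Claim~\ref{cl:layout}, no $K_c$ has a retreat of order less
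than $|N(K_c)|$. Since $K_c$ is good, it is therefore $\cS_c$-clearable.

Let $W=B\cup\bigcup_cK_c$, and let $Z$ be the set of vertices of $W$ that have a
neighbour outside $W$. Then $Z\subseteq B$. Also $Z\cap R=\emptyset$, because
$N[R]\subseteq W$. Choose $Y$ with
\[
 Z\subseteq Y\subseteq B\quad\text{and}\quad |Y|=\max\{|Z|,\,|B|-p_r\},
\]
and put $U=W\setminus Y$. Then $N(U)\subseteq Y$ and $|B\setminus Y|\le p_r$.
Let $\cS^\circ$ be $\cS$ with $a_r$ replaced by $|V(G)|$. Attaching exact search
trees for the sets $K_c$ to a root with the triple $(U,B\setminus Y,\emptyset)$
shows that $U$ is $\cS^\circ$-clearable.

If $|Y|<|N(R)|-j$, then $(Y,U)$ witnesses (R) for $\cS^\circ$. If not,
then~\eqref{eq:saving} forces $Y=Z$, and hence $R\subseteq U$. In that case
Lemma~\ref{lem:mincut}(2) gives (C) or (R) for $\cS^\circ$. In each outcome the
set being cleared has at most $|N(R)|\le a_r$ neighbours, so the guard at the
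root has size at most $a_r$. Hence the same outcome holds for $\cS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:good} to $R=Q=V(G)$ and take $j=0$. As
$N(R)=\emptyset$, alternative (R) would be a retreat of negative order. So (C)
holds.
\end{proof}

Together with Lemma~\ref{lem:game}, this gives our main result on the game.

\begin{theorem}\label{thm:equivalence}
For every graph $G$ and every rule $\cR$ the following are equivalent.
\begin{enumerate}
\item The cop player has a winning strategy on $G$ under $\cR$.
\item The cop player has a monotone winning strategy on $G$ under $\cR$.
\item For each component $C$ of $G$ there is a schedule $\cS$ following $\cR$
such that $C$ is $\cS$-clearable in $G[C]$.
\end{enumerate}
\end{theorem}

The round-by-round formulation in the introduction is obtained by taking for
$\cR$ the smallest rule that contains the cost sequences of a given strategy.

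\begin{remark}
Theorem~\ref{thm:main} keeps the tree $T$ and allows disconnected territories,
so it also applies when the cops have less information. A node search for an
invisible robber is a search tree on a path, with the contaminated sets as
territories. A search with at most $b$ queries~\cite{MN08} is a search tree of
branching at most $b$.
\end{remark}

\section{Cops with names}\label{sec:named}

We now give the cops names and use no barricades. Several cops may share a
vertex. In each round the cop player announces which cops are lifted and where
cops will land. The robber may then run through all vertices that hold no
remaining cop. As before, the round is monotone if he cannot leave his
component.

Consider the following rule $\cR^*$, in which only cops $1,2,3$ are referred to
by name. For $j\in\{0,1,2,3\}$ let $s_j=2j+2$ and $m_j=13-4j$.
\begin{description}
\item[Round 1.] Place cops $1,2,3$.
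\item[Round 2.] Choose $i\in\{1,2,3\}$. Lift cop $i$ and place him again.
\item[Rounds 3 and 4.] Choose one of two endings.
\begin{description}
\item[Ending $i$:] Keep only cop $i$ and place $s_i$ further cops. Then keep all
cops and place $m_i$ further cops.
\item[Ending $0$:] Keep only cops $2$ and $3$ and place $s_0$ further cops. Then
lift cop $3$ and place $m_0$ further cops.
\end{description}
\end{description}
The cop player may always lift more cops or place fewer.

\begin{theorem}\label{thm:named}
There is a graph on which the cop player has a winning strategy under $\cR^*$,
but no monotone winning strategy.
\end{theorem}

\begin{proof}
Let $\Gamma_j$ consist of a \emph{core}, which is a clique of size $s_j$, and
ten disjoint \emph{outer} cliques of size $m_j$, each completely joined to the
core. Then $\Gamma_j$ contains a clique of size $s_j+m_j=15-2j$ and has at least
$18$ vertices. The graph $G$ consists of a triangle $x_1x_2x_3$ and four copies
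of each $\Gamma_j$. For $j\ge1$, all vertices in the copies of $\Gamma_j$ are
joined to $x_j$. All vertices in the copies of $\Gamma_0$ are joined to $x_2$,
and their core vertices are also joined to $x_3$.

\medskip\noindent\emph{A winning strategy.}
Place cop $j$ on $x_j$ for $j=1,2,3$. If the robber is in a copy of $\Gamma_j$
with $j\ge1$, lift cop $j$ and put him back on $x_j$. If the robber is in a copy
of $\Gamma_0$, do the same with cop $1$. Now the robber is in a copy of some
$\Gamma_j$ for which ending $j$ is available. Play that ending, occupying first
the core and then the robber's outer clique. For $j=0$, lifting cop $3$ is
harmless because no outer clique is adjacent to $x_3$.

\medskip\noindent\emph{No monotone winning strategy.}
Suppose there is one. For each $j$, fix a copy $A_j$ of $\Gamma_j$ that holds no
cop after round~1. After round~2 it holds at most one cop, so its unoccupied
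vertices form a connected set that includes a core vertex.

\begin{claim}\label{cl:ending}
Suppose that after round~2 the robber's component contains the unoccupied
vertices of $A_j$. Then the cop player must choose ending $j$, and the core of
$A_j$ must be fully occupied after round~3.
\end{claim}

\begin{proof}[Proof of the claim]
An ending $j'>j$ has at most $1+(15-2j')<15-2j$ cops on the graph, so the robber
survives on a largest clique of $A_j$. If a core vertex of $A_j$ is unoccupied
after round~3, the robber goes there. He then survives round~4, because he can
reach every vertex of $A_j$ that stays unoccupied and at most $16$ cops are on
the graph. An ending $j'<j$ has at most $1+s_{j'}<s_j$ cops on $A_j$ after
round~3, so it leaves a core vertex unoccupied.
\end{proof}

For $j\in\{1,2,3\}$, let $C_j$ be the component of the unoccupied part of $G$
that contains $A_j$ after round~1. If the robber picks $C_j$, then by
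Claim~\ref{cl:ending} the cop player must choose $i=j$ in round~2. Hence
$C_1,C_2,C_3$ are distinct, and so at most one of $x_1,x_2,x_3$ is unoccupied
after round~1. Moreover, by monotonicity,
\begin{equation}\label{eq:other}
 \text{after round~1, every vertex of $N(C_j)$ holds a cop other than cop $j$.}
\end{equation}

We show that no cop $j$ stands on $x_j$ after round~1. Suppose that one does.
Then $x_j\in N(C_j)$, so $x_j$ also holds a second cop $k$. The third cop $\ell$
must then be the only cop on one of $x_k,x_\ell$, and the other of these two
vertices is unoccupied. If cop $\ell$ is on $x_\ell$, then
$x_\ell\in N(C_\ell)$. If he is on $x_k$, then $x_\ell\in C_\ell$ and
$x_k\in N(C_\ell)$. Both cases contradict~\eqref{eq:other}.

Now let the robber pick the component containing $A_0$ in round~1, and the
component $K$ containing the unoccupied vertices of $A_0$ in round~2. By
Claim~\ref{cl:ending} the cop player chooses ending~$0$. Both $x_2$ and $x_3$
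lie in $N[K]$. If $x_j\in K$ for some $j\in\{2,3\}$, then $K$ contains the
unoccupied vertices of $A_j$, and the claim would also demand ending $j$. So
$x_2,x_3\in N(K)$. By monotonicity these two vertices are held by cops $2$
and~$3$. Only one cop moved in round~2, so it is impossible that cop $2$ is on
$x_2$ and cop $3$ is on $x_3$. Thus cop $3$ is on $x_2$ and cop $2$ is on $x_3$.

By Claim~\ref{cl:ending}, the two cops placed in round~3 occupy the core of
$A_0$. The robber moves to an outer clique, which is adjacent to $x_2$. Round~4
lifts the only cop on $x_2$, so it is not monotone.
\end{proof}

\section{Excursion on homomorphism counts}\label{sec:hom}

Write $\hom(H,G)$ for the number of homomorphisms from $H$ to $G$. A class $\cC$
is \emph{homomorphism distinguishing closed} if, for every $H\notin\cC$, there
are graphs $G_0,G_1$ with $\hom(H,G_0)\ne\hom(H,G_1)$ and
$\hom(H',G_0)=\hom(H',G_1)$ for all $H'\in\cC$.

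Let $\varphi\colon H\to G$ be a homomorphism. A vertex $u$ of $H$ is \emph{odd}
(respectively \emph{even}) if, for every neighbour $w$ of $\varphi(u)$, it has an
odd (respectively even) number of neighbours in $\varphi^{-1}(w)$. The map is an
\emph{oddomorphism} if every vertex of $H$ is odd or even and every fibre
contains an odd number of odd vertices. A \emph{weak oddomorphism} is a
homomorphism whose restriction to some subgraph of $H$ is an oddomorphism to $G$.

\begin{lemma}[{Roberson~\cite[Theorem~6.2]{Roberson22}}]\label{lem:roberson}
Let $\cC$ be closed under disjoint unions and under taking components. Suppose
that $G\in\cC$ whenever some $H\in\cC$ has a weak oddomorphism to $G$. Then
$\cC$ is homomorphism distinguishing closed.
\end{lemma}

For a set $\fS$ of schedules, let $\cC(\fS)$ be the class of graphs $G$ such
that each component $C$ is $\cS$-clearable in $G[C]$ for some $\cS\in\fS$.

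\begin{theorem}\label{thm:closed}
For every set $\fS$ of schedules, the class $\cC(\fS)$ is homomorphism
distinguishing closed. In particular, for every rule, this holds for the class
of graphs on which the cop player wins.
\end{theorem}

\begin{proof}
The second statement follows from the first by Theorem~\ref{thm:equivalence}.
The class $\cC(\fS)$ is closed under disjoint unions. It is also closed under
subgraphs, since intersecting all sets of an exact search tree with the vertex
set of a subgraph enlarges no guard. By Lemma~\ref{lem:roberson} it suffices to
consider an oddomorphism $\varphi\colon H\to G$ with $H\in\cC(\fS)$, and to show
that each component of $G$ lies in $\cC(\fS)$. Restricting $\varphi$ to the
preimage of a component, we may assume that $G$ is connected. If $G$ has a
single vertex, then it is isomorphic to a subgraph of $H$. So let $|V(G)|\ge2$.

For $U\subseteq V(H)$ and $v\in V(G)$, let $o_U(v)\in\{0,1\}$ be the parity of
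the number of odd vertices in $U\cap\varphi^{-1}(v)$. Then
\begin{equation}\label{eq:parity}
 o_U(v)=o_U(w)\quad\text{for every edge $vw$ of $G-\varphi(N_H(U))$,}
\end{equation}
as both sides equal the parity of the number of edges between
$U\cap\varphi^{-1}(v)$ and $U\cap\varphi^{-1}(w)$. In particular, $o_C$ is
constant for each component $C$ of $H$. These constants sum to $1$ modulo~$2$,
so we can fix $C$ with $o_C\equiv1$. Let $(R_t,P_t,F_t)$ be an exact search tree
for $C$ that obeys some $\cS\in\fS$, with guards $\partial_t$. In $G$ we define
\begin{gather*}
 I_t=\{v\in V(G)\setminus\varphi(\partial_t\cup F_t) :
       o_{R_t\setminus F_t}(v)=1\},\\
 F'_t=\varphi(F_t),\qquad R'_t=I_t\cup F'_t,\qquad P'_t=\varphi(P_t)\cap I_t .
\end{gather*}
By~\eqref{eq:parity}, $N_G(I_t)\subseteq\varphi(\partial_t\cup F_t)$. So the new
guard at $t$ is contained in $\varphi(\partial_t)$, and all bounds of $\cS$ are
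met. Since $\partial_t\subseteq N_H(R_t)$, we also have that
\begin{equation}\label{eq:member}
 \text{every $v\notin\varphi(N_H(R_t))$ with $o_{R_t}(v)=1$ lies in $R'_t$.}
\end{equation}
Indeed, either $v\in F'_t$, or $o_{R_t\setminus F_t}(v)=o_{R_t}(v)$ and
$v\in I_t$. For $t=r$ this gives $R'_r=V(G)$.

Conditions (S1) and (S2) are clear. For (S3), let $K$ be a component of
$G[I_t\setminus P'_t]$. It avoids $\varphi(\partial_t\cup F_t\cup P_t)$, so
by~\eqref{eq:boundary} it avoids $\varphi(N_H(R_c))$ for each child $c$ of $t$.
By~\eqref{eq:parity}, each $o_{R_c}$ is constant on $K$. By exactness, on $K$
these functions sum to $o_{R_t\setminus F_t}=1$ modulo~$2$. So one of them
equals $1$ on $K$, and then $K\subseteq R'_c$ by~\eqref{eq:member}.

Thus $V(G)$ is $\cS$-searchable. By Theorem~\ref{thm:main} it is
$\cS$-clearable, and $G\in\cC(\fS)$.
\end{proof}

\begin{corollary}\label{cor:closed}
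Let $k,a,q,h,b\in\NN\cup\{\infty\}$. Consider the graphs in which each component
has a tree decomposition that simultaneously has width less than $k$, adhesion
at most $a$, depth at most $q$, height at most $h$ and branching at most $b$.
This class is homomorphism distinguishing closed.
\end{corollary}

\begin{proof}
Let $\fS$ consist of the schedules of height at most $h$ and branching at most
$b$ in which $f_t=0$, $a_t\le a$ and $a_t+p_t\le k$ for all $t$, and
$\sum p_t\le q$ along each path from the root. By Lemma~\ref{lem:td}, the class
in question is $\cC(\fS)$.
\end{proof}

The case $a=h=b=\infty$ is the closure theorem of~\cite{AF24}.

\section{Conclusion}

Monotonicity of the cops and robber game does not depend on how the numbers of
cops kept, cops placed and barricades are combined into a resource. It holds for
all three at once and in each round. It can fail once three cops are told apart.

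Several cases between these two results remain open. Barricades can be
distinguished from ordinary cops, but they are never removed. We do not know
whether Theorem~\ref{thm:main} has an analogue for barricades that are removed
in last-in-first-out order. The proof of Theorem~\ref{thm:named} relies on the
cops seeing the robber, and we do not know whether named cops can always search
monotonically for an invisible one. Finally, the question from~\cite{AF24} of a
bramble-like dual object is not addressed here, and it can now be asked for
every schedule.

\end{document}
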